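# Outage-Optimal Power Allocation for Discrete-Input Block-Fading Channels without Transmitter Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fixed-rate transmission with a discrete constellation over $B$ independent Nakagami-$m$ fading blocks, $m\ge1$, when only the receiver knows the channel. Equal power is the customary choice in this setting, and its optimality is the block-fading counterpart of Telatar's outage conjecture. We show that no allocation does better than equal power subjected to an additional unit-mean fade. This solves the long-term problem for every constellation, rate and signal-to-noise ratio: the optimal scheme is on-off transmission with equal powers. Under a short-term constraint, equal power is optimal for every constellation below an explicit outage level, which is about $0.34$ for four Rayleigh blocks and decays as $B^{-1/2}$ up to a logarithm. This decay is unavoidable. We construct constellations for which, at outage probability at most $B^{-1/2}\log^3B$, equal power on every subset of the blocks is suboptimal. For each fixed constellation, however, equal power is optimal up to outage probability $1/2$ once $B$ is large, and the value $1/2$ cannot be increased.

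## I. Introduction

A wireless link with a latency requirement cannot average over the fading. Each codeword meets finitely many channel states, for example on well-separated carriers or on the hops of a frequency-hopping pattern. The block-fading channel models this situation, and its fundamental limit is the outage probability [1], [2].

When channel state information is available at the transmitter (CSIT), the power allocation that minimizes outage is known. Caire, Taricco and Biglieri [3] found it for Gaussian inputs. Nguyen, Guillén i Fàbregas and Rasmussen [5], building on mercury/water-filling [4], found it for discrete constellations under short- and long-term power constraints. They reported gains of the order of 10 dB over equal power, which is the usual choice without CSIT.

It is not clear that equal power is the best such choice. It maximizes the average mutual information, by concavity, but the outage probability is not a convex function of the powers. The same difficulty underlies Telatar's conjecture [6] that, for multiple-antenna Rayleigh channels, equal power on some subset of the antennas minimizes outage. Abbe, Huang and Telatar [7] proved the conjecture for one receive antenna, and Li, Yan and Gu [8] gave a counterexample with several. With one receive antenna the problem concerns a weighted sum of gamma variables, for which there is a detailed theory [9]–[11]. For block fading, power randomization on a single block was studied in [12], and allocation over correlated blocks was solved in [13] for Gaussian inputs in the limit of many receive antennas. To our knowledge, the exact problem for discrete constellations has remained open.

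In this paper we solve the long-term problem completely. For the short-term problem we determine the outage level up to which equal power is optimal, in two senses:

- For the worst constellation and Rayleigh fading, the level is $B^{-1/2}$ up to logarithmic factors. In particular, the discrete-input analogue of Telatar's conjecture fails at arbitrarily small outage probabilities.
- For any fixed constellation, the level is at least $1/2$ for all large $B$, and it tends to $1/2$.

Section II describes the model, and Section III gives the comparison on which the positive results rest. Sections IV and V treat short- and long-term constraints, and Section VI concludes. The longer proofs are in the appendices.

Logarithms are natural and rates are in nats. We write $\langle\mathbf x\rangle=\frac1B\sum_b x_b$ and $x_+=\max\{x,0\}$. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the constellation and on $m$.

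## II. System Model

The signal received in block $b$ is
$$\mathbf y_b=\sqrt{p_b}\,h_b\mathbf x_b+\mathbf z_b,\qquad b=1,\dots,B,$$
where $B\ge2$ and the noise entries are independent $\mathcal N_{\mathbb C}(0,1)$ variables. Symbols are equiprobable on a constellation $\mathcal X\subset\mathbb C$ of size $2^M$, translated and scaled to have zero mean and unit energy. The gains $\gamma_b=|h_b|^2$ are independent gamma variables of shape $m\ge1$ and mean one. Rayleigh fading is the case $m=1$. We put $N=mB$ and $H=M\log2$, and we fix a rate $0<R<H$.

The receiver knows the gains, and the allocation $\mathbf p=(p_1,\dots,p_B)$ cannot depend on them. As in [3], [5], there are two constraints.

- *Short-term:* $\langle\mathbf p\rangle\le P$.
- *Long-term:* $\mathbf p$ is random, independent of $\boldsymbol\gamma$, and $\mathbb E\langle\mathbf p\rangle\le P$.

Raising a power never increases outage, so in the short-term problem we take $\langle\mathbf p\rangle=P$.

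## III. Mutual Information, MMSE and Outage Probability

Let $I(\rho)$ be the mutual information of $\mathcal X$ in Gaussian noise at signal-to-noise ratio $\rho$. We use three known facts.

**(F1)** $I$ is concave and increases strictly from $0$ to $H$. Its derivative is the minimum mean-squared error (MMSE), which is continuous and equals $1$ at $\rho=0$. Also $0\le\rho-I(\rho)\le C\rho^2$ [4], [15].

**(F2)** $e^{I(\rho)}$ is concave. Indeed, it equals $\rho\,\mathcal E(1/\rho)$, where $\mathcal E(t)$ is the entropy power of $X+\sqrt t Z$, and $\mathcal E$ is concave by Costa's theorem [16].

**(F3)** If $d$ is the minimum distance of $\mathcal X$, then for $\rho\ge1$,
$$c\rho^{-1/2}e^{-d^2\rho/4}\le I'(\rho)\le C\rho^{-1/2}e^{-d^2\rho/4}.$$
For the upper bound, estimate the input by the nearest point and use the union bound. For the lower bound, an estimate within $d/2$ of the input identifies it, so the MMSE is at least $d^2/4$ times the least symbol error probability.

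The outage probability is the continuous function
$$P_{\rm out}(\mathbf p)=\Pr\Big(\sum_b I(p_b\gamma_b)<BR\Big).$$
We write $P_{\rm eq}(P)=P_{\rm out}(P,\dots,P)$ and $F=1-P_{\rm eq}$.

The mean gain $S=\langle\boldsymbol\gamma\rangle$ is a gamma variable of shape $N$ and mean one. Let $G$ and $g$ be its distribution function and density. The profile $\mathbf u=\boldsymbol\gamma/S$ is independent of $S$. Define $T=T(\mathbf u)$ by $\sum_bI(TPu_b)=BR$. Then
$$P_{\rm eq}(Px)=\mathbb E\,G(T/x),\qquad x>0.\tag{1}$$
For an allocation with $\langle\mathbf p\rangle=P$, let
$$W=\frac1{BP}\sum_b p_bu_b .$$
This variable is positive and has mean one. It is constant only for equal power.

**Theorem 1.** *Every allocation with $\langle\mathbf p\rangle=P$ satisfies*
$$P_{\rm out}(\mathbf p)\ge\mathbb E\,P_{\rm eq}(PW).\tag{2}$$

*Proof:* See Appendix A.

Thus unequal powers are no better than equal powers followed by an extra fade $W$ common to all blocks. The underlying comparison of laws conditioned on a sum goes back to the work of Cohen and Sackrowitz [14] on tests of homogeneity. We give a direct proof by random pairwise averaging.

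To use (2), we need the shape of the equal-power curve. Let $h(P)=PF'(P)/F(P)$. Define
$$\varepsilon_N=G(x_N),\qquad\text{where } x_N>0\text{ is the unique solution of }\ x\,g(x)=1-G(x).$$

**Lemma 1.**

*(a) The function $h$ is positive and strictly decreasing, and $F(Px)\le F(P)e^{h(P)(1-1/x)}$ for all $x>0$.*

*(b) If $P_{\rm eq}(P)\le\varepsilon_N$, then $h(P)\le1$.*

*(c) $\varepsilon_N\ge1/(3\sqrt{N\log N})$.*

*Proof:* See Appendix B.

## IV. Short-Term Power Allocation

### A. Arbitrary Constellations

**Theorem 2.** *For every constellation, $B$, $R$ and $P$, equal power is the unique optimal short-term allocation whenever $P_{\rm eq}(P)\le\varepsilon_N$.*

*Proof:* By Lemma 1, $h=h(P)\in(0,1]$. For $x\ne1$ we have $e^{h(1-1/x)}<x^h\le1+h(x-1)$, and therefore
$$F(Px)<F(P)\big(1+h(x-1)\big).\tag{3}$$
Put $x=W$, take expectations and apply (2). ∎

The level $\varepsilon_N$ does not depend on the constellation or the rate. Table I shows that it covers the usual operating range even for many blocks.

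**Table I.** Approximate values of $\varepsilon_N$.

| $N=mB$ | 2 | 4 | 8 | 64 | 1024 |
|---|---|---|---|---|---|
| $\varepsilon_N$ | 0.48 | 0.34 | 0.23 | 0.06 | 0.012 |

### B. Failure of Equal Power

One might expect the decay of $\varepsilon_N$ to be an artifact of the proof. It is not.

**Theorem 3.** *Let $m=1$. For every sufficiently large $B$, there are a constellation, a rate and a power $P$ with*
$$P_{\rm eq}(P)\le B^{-1/2}\log^3B$$
*such that some allocation has strictly smaller outage probability than every allocation that is constant on a subset of the blocks and zero elsewhere.*

*Proof:* See Appendix C.

The constellation has one component that saturates at very low power and another that stays in its linear regime. Outage is caused by deep fades of the first component. Giving one block extra power adds fluctuation to the second, and this occasionally rescues a codeword that has suffered two such fades.

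### C. A Fixed Constellation

The constellation in Theorem 3 changes with $B$. For a fixed one, such as any PSK or QAM, much more is true.

**Theorem 4.** *Fix $\mathcal X$ and $m\ge1$. There are constants $P_0$, $K$ and $B_0$ such that, at every rate, equal power is an optimal short-term allocation in each of the following cases:*

*(i) $P\ge P_0$;*

*(ii) $P\ge K/\sqrt B$ and $P_{\rm eq}(P)\le1/2$;*

*(iii) $B\ge B_0$ and $P_{\rm eq}(P)\le1/2$.*

*Conversely:*

*(iv) for every $\varepsilon>1/2$ and all sufficiently large $B$, there are $P$ and $R$ with $P_{\rm eq}(P)\le\varepsilon$ for which equal power is not optimal.*

*Proof:* See Appendices D and E.

Let $\varepsilon^\star(\mathcal X,B)$ be the supremum of the levels $\varepsilon$ such that equal power is optimal for all $P,R$ with $P_{\rm eq}(P)\le\varepsilon$. Theorems 2–4 give the following result.

**Corollary 1.** *For every constellation and every $m\ge1$, we have $\varepsilon^\star(\mathcal X,B)\ge1/2$ for all large $B$, and $\varepsilon^\star(\mathcal X,B)\to1/2$ as $B\to\infty$. For Rayleigh fading and all large $B$,*
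$$\frac1{3\sqrt{B\log B}}\le\inf_{\mathcal X}\varepsilon^\star(\mathcal X,B)\le\frac{\log^3B}{\sqrt B}.$$

In particular, $B_0$ must depend on the constellation.

## V. Long-Term Power Allocation

Under a long-term constraint there is no restriction on the outage level.

**Theorem 5.** *For every constellation, $B$ and $R$, the equation $h(P^\star)=1$ has a unique solution. The minimum outage probability under a long-term constraint $P$ is*
$$\begin{cases}P_{\rm eq}(P),&P\ge P^\star,\\[2pt] 1-\dfrac{P}{P^\star}\big(1-P_{\rm eq}(P^\star)\big),&P<P^\star.\end{cases}$$
*In the first case it is attained by constant equal power. In the second it is attained by using power $P^\star$ on every block with probability $P/P^\star$, and staying silent otherwise.*

*Proof:* Since $I(\rho)\le\rho$, we have $F(y)\le\Pr(yS\ge R)$. Hence $F(y)/y$ tends to zero both as $y\to0$ and as $y\to\infty$. At a maximizer of this ratio, $h=1$. By Lemma 1(a), this point $P^\star$ is unique.

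Apply Theorem 1 conditionally on $\mathbf p$. The success probability of any scheme is then at most $\mathbb EF(Y)$ for some $Y\ge0$ with $\mathbb EY\le P$, where $F(0)=0$. If $P\ge P^\star$, then $h(P)\le1$, so (3) holds and gives $\mathbb EF(Y)\le F(P)$. If $P<P^\star$, the bound $F(y)\le yF(P^\star)/P^\star$ gives $\mathbb EF(Y)\le PF(P^\star)/P^\star$. The stated schemes attain these bounds. ∎

With CSIT, a long-term constraint can eliminate outage altogether [5]. Without it, Theorem 5 and Lemma 1(b) show that the long-term constraint brings no gain when $P_{\rm eq}(P)\le\varepsilon_N$. At those levels, the gains over equal power found in [5] are gains over the best possible allocation without CSIT.

## VI. Conclusions

We have determined the optimal long-term allocation for discrete-input block-fading channels without CSIT. Under a short-term constraint, equal power is optimal up to an outage level of order $B^{-1/2}$ for the worst constellation, up to logarithms. For each fixed constellation and large $B$, it is optimal up to the sharp level $1/2$.

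Some questions remain. We have not computed the constants in Theorem 4, and Corollary 1 leaves a logarithmic gap. For $B<B_0$ and $P<\min\{P_0,K/\sqrt B\}$, outage levels between $\varepsilon_N$ and $1/2$ are undecided. Correlated blocks and fading with $m<1$ are not covered.

## Appendix A: Proof of Theorem 1

**Two blocks.** Put $x_i=p_i\gamma_i$, $s=x_1+x_2$ and $v=|x_1-x_2|/s$. If $p_1,p_2>0$, the conditional density of $v$ given $s$ is proportional to
$$(1-v^2)^{m-1}\cosh\Big(\tfrac m2\big(p_1^{-1}-p_2^{-1}\big)sv\Big),\qquad0<v<1.$$
The hyperbolic cosine increases with $v$. So $v$ is stochastically at least as large as $|2V'-1|$, where $V'$ is an independent ${\rm Beta}(m,m)$ variable. If exactly one power is zero, then $v=1$ and the same is true.

By concavity, $I(x_1)+I(x_2)$ is nonincreasing in $v$ at fixed $s$. It is therefore stochastically dominated by $I(sV')+I(s(1-V'))$.

Now write $s=q\Gamma$, where
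$$\Gamma=\gamma_1+\gamma_2,\qquad V=\gamma_1/\Gamma,\qquad q=p_1V+p_2(1-V).$$
The variables $\Gamma,V,V'$ are independent. Hence $(\Gamma V',\Gamma(1-V'))$ has the law of $(\gamma_1,\gamma_2)$ and is independent of $q$.

Consequently, replacing $(p_1,p_2)$ by the random pair $(q,q)$, drawn independently of the fading, does not increase the average outage probability. It also preserves the law of $\sum_bp_b\gamma_b$.

**Iteration.** Apply this replacement repeatedly to a largest and a smallest power, with independent copies of $V$. All powers stay in $[0,BP]$. At each step their sum changes by $(p_{\max}-p_{\min})(2V-1)$, so it is a bounded martingale.

This martingale converges, and its squared increments have summable expectations. Hence $p_{\max}-p_{\min}\to0$, and all powers converge almost surely to a common value $P_\infty$. By continuity and bounded convergence,
$$P_{\rm out}(\mathbf p)\ge\mathbb E\,P_{\rm eq}(P_\infty).$$

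The law of $\frac1B\sum_bp_b\gamma_b$ was preserved throughout. So $P_\infty S$ has the law of $PWS$, with $S$ independent of the other factor in each product. In particular, $P_\infty>0$ almost surely. The characteristic function of $\log S$ is $N^{-it}\Gamma(N+it)/\Gamma(N)$, which has no zeros. Therefore $P_\infty$ has the law of $PW$. ∎

## Appendix B: Proof of Lemma 1

We use Prékopa's theorem [17], which states that marginals of log-concave functions are log-concave. The density of $\boldsymbol\gamma$ is log-concave because $m\ge1$.

**(a)** Differentiating (1) gives $PF'(P)=\mathbb E[Tg(T)]>0$. The set $A=\{\mathbf x\ge0:\sum_bI(x_b)\ge BR\}$ is convex, and hence so is $\{(\mathbf x,t):t>0,\ \mathbf x\in tA\}$. It follows that
$$\psi(t)=-\log F(1/t)=-\log\Pr(\boldsymbol\gamma\in tA)$$
is convex, with $\psi'>0$. Thus $h(1/t)=t\psi'(t)$ increases strictly with $t$. The stated inequality is the tangent bound for $\psi$ at $t=1/P$.

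**(b)** Define $\Theta$ on $(0,1)$ by $\Theta(G(x))=xg(x)$. Its derivative at $G(x)$ is $N(1-x)$. So $\Theta$ is strictly concave and vanishes at both endpoints, and $\Theta(u)/(1-u)$ increases strictly from $0$ to $\infty$. This ratio equals one exactly at $u=\varepsilon_N$.

If $P_{\rm eq}(P)\le\varepsilon_N$, Jensen's inequality gives
$$PF'(P)=\mathbb E\,\Theta(G(T))\le\Theta(P_{\rm eq}(P))\le F(P).$$

**(c)** For $u=G(x)$ we have $\Theta(u)=Nu\,\mathbb E[1-S\mid S<x]$. For $\lambda>0$,
$$\mathbb Ee^{\lambda(1-S)}=e^\lambda(1+\lambda/N)^{-N}\le e^{\lambda^2/(2N)}.$$
Jensen's inequality, conditioned on $S<x$ and optimized over $\lambda$, yields $\Theta(u)\le u\sqrt{2N\log(1/u)}$.

Take $u=1/(3\sqrt{N\log N})$ with $N\ge2$. Then $2\log(1/u)\le1.2+2\log N$, so $\Theta(u)<0.65$, while $1-u>0.71$. Hence $u\le\varepsilon_N$. ∎

## Appendix C: Proof of Theorem 3

### 1) A piecewise linear rate function

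Set
$$\mu=\frac{\log^3B}{\sqrt B},\qquad\tau=\frac\mu B,\qquad J=32\sqrt B\log B,\qquad\varphi(x)=x+J\min\{x/\tau,1\}.$$
For now, replace $I$ by $\varphi$, take $P=1$, and replace $BR$ by $r=B+J(B-\frac12)$. With $x_b=p_b\gamma_b$ and $Z=\sum_bx_b-B$, outage is the event
$$\sum_b(1-x_b/\tau)_+>\tfrac12+Z/J.\tag{4}$$

We compare equal power with the allocation $\mathbf p^\sharp$ given by $p_1=1+\sqrt B$ and $p_b=1-\sqrt B/(B-1)$ for $b\ge2$. The following estimates hold for both allocations, with absolute implied constants.

Let $\mathcal D=\{b:x_b<\tau\}$. We have $\Pr(b\in\mathcal D)=\tau/p_b+O(\tau^2)$ and $\sum_b\tau/p_b=\mu+O(\mu/\sqrt B)$. By inclusion–exclusion, up to errors $O(\mu/\sqrt B)$,
$$\Pr(|\mathcal D|=1)=\mu-\mu^2,\qquad\Pr(|\mathcal D|=2)=\mu^2/2.$$
The events $|\mathcal D|\ge3$ and $1\in\mathcal D$ have probability $O(\mu/\sqrt B)$.

Condition on a set $\mathcal D$ with $|\mathcal D|\le2$ and $1\notin\mathcal D$. The gains remain independent. For $b\in\mathcal D$, the variable $x_b/\tau$ has density $1+O(\tau)$ on $[0,1]$. For $b\notin\mathcal D$, we have $x_b=\tau+p_bE_b$ with $E_b$ a standard exponential. Hence $Z=Z_0+O(1)$, where
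$$Z_0=\sum_{b\notin\mathcal D}p_b(E_b-1),\qquad\mathbb EZ_0=0,\qquad\mathbb EZ_0^2=\sum_bp_b^2+O(1).$$

Since $p_b\le2\sqrt B$ and $\sum_bp_b^2\le3B$, a Chernoff bound gives $\Pr(|Z_0|>z)\le3e^{-z/(4\sqrt B)}$. So the event $|Z_0|>J/4$ contributes $O(B^{-2})$ to probabilities and to the first two moments of $Z_0/J$.

For $y\in[0,1]$, one uniform variable exceeds $y$ with probability $1-y$, and a sum of two does so with probability $1-y^2/2$. For $|\mathcal D|=0,1,2$, the conditional probabilities of (4) are therefore
$$O(B^{-2}),\qquad\frac12+O(1/J),\qquad\frac78-\frac{\sum_bp_b^2}{2J^2}+O(1/J).$$
Combining these estimates,
$$P_{\rm out}(\mathbf p)=\frac\mu2-\frac{\mu^2}{16}-\frac{\mu^2}{4J^2}\sum_bp_b^2+O\Big(\frac\mu{\sqrt B}\Big).$$

The sum of squares is $B$ for equal power and at least $2B$ for $\mathbf p^\sharp$. Thus $\mathbf p^\sharp$ improves on equal power by at least
$$\frac\mu{\sqrt B}\Big(\frac{\log B}{4096}-O(1)\Big),$$
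which is positive for large $B$. Both outage probabilities are below $\mu$.

Now consider equal power on $k<B$ blocks. Success requires $Z\ge J(B-k)/2$, and ${\rm Var}\,Z=B^2/k$. By Chebyshev's inequality, the success probability is at most $8B/J^2$, which tends to zero. So $\mathbf p^\sharp$ beats these allocations too.

### 2) Realization by constellations

Keep $B$ fixed and let $n\to\infty$ through powers of two. As in on-off signaling [18], let $U$ equal $A=\sqrt{(\log n)/\tau}$ with probability $1/n$, and $0$ otherwise. Its mutual information at signal-to-noise ratio $x$ satisfies
$$I_U(x)\le\min\{xA^2/n,\ h_2(1/n)\},$$
where $h_2$ is the binary entropy.

For $x>\tau$, choose $\theta<1$ with $\theta^2x>\tau$, and compare the real part of the output with $\theta\sqrt xA$. The miss probability is $o(1)$, and the false-alarm probability is at most $n^{-\theta^2x/\tau}=o(1/n)$. By Fano's inequality, the equivocation is $o((\log n)/n)$. Using concavity of $I_U$ for $x\le\tau$, we obtain
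$$\frac n{\log n}I_U(x)\to\min\{x/\tau,1\}\qquad\text{for every }x\ge0.$$

Put $\eta_n=(\log n)/(nJ)$. Use $U$ as the real part of the symbol, and an independent equiprobable $\pm\sqrt{\eta_n}$ as the imaginary part. The two mutual informations add, and the second is $\eta_nx(1+o(1))$.

Split the real value $0$ into $n-1$ distinct points, so close together that the mutual information changes by at most $\eta_n/n$ on $0\le x\le n$. This gives $2n$ equiprobable points whose mutual information, divided by $\eta_n$, converges pointwise to $\varphi$.

Center and normalize this constellation, absorbing its energy into $P$, and take $BR=\eta_nr$. For each of the finitely many allocations in part 1, the variable $\sum_b\varphi(p_b\gamma_b)$ has no atoms. Their outage probabilities therefore converge to those computed there, and all the strict inequalities persist for large $n$. ∎

## Appendix D: Proof of Theorem 4(i) and (ii)

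**Proposition 1.** *There is $P_0$ with the following property. If $p_1+p_2\ge P_0$, replacing both powers by their average makes $I(p_1\gamma_1)+I(p_2\gamma_2)$ stochastically at least as large.*

*Proof:* Let $q=(p_1+p_2)/2$ and $y_0=H+I(1)<2H$. For all sufficiently large $q$,
$$\Pr\big(I(q\gamma_1)+I(q\gamma_2)<y_0\big)\le\varepsilon_{2m}.$$
Theorem 2 with $B=2$ then gives the required comparison at every threshold $y\le y_0$.

For larger thresholds, let $\psi$ be smooth and nondecreasing, with $\psi'$ supported in $[y_0,\infty)$. Put $x_i=p_i\gamma_i$. Wherever $\psi'(I(x_1)+I(x_2))\ne0$, both $x_1$ and $x_2$ are at least $1$. Let $k(x)=xI'(x)$. By (F3),
$$\Lambda=\sup_{x'>x\ge1}\frac{(x'-x)k(x')}{k(x)}<\infty.$$

Suppose $p_1>p_2>0$, and put $\lambda_i=m/p_i$. As power moves from block 1 to block 2, the derivative of $\mathbb E\psi(I(x_1)+I(x_2))$ is
$$\tfrac1m\,\mathbb E\big[\psi'\big(I(x_1)+I(x_2)\big)\big(\lambda_2k(x_2)-\lambda_1k(x_1)\big)\big].$$
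Pair the points $(x',x)$ and $(x,x')$, where $x'>x\ge1$. The density at the second is $\theta=e^{-(\lambda_2-\lambda_1)(x'-x)}$ times the density at the first. Their joint contribution is a nonnegative multiple of
$$(\lambda_2-\theta\lambda_1)k(x)-(\lambda_1-\theta\lambda_2)k(x')\ \ge\ (\lambda_2-\lambda_1)\big[k(x)-\lambda_1(x'-x)k(x')\big].$$
Here we used $\lambda_1-\theta\lambda_2\le\lambda_1(1-\theta)$ and $1-e^{-z}\le z$.

The right side is nonnegative when $p_1\ge m\Lambda$. This holds along the whole path to $(q,q)$ if $q\ge m\Lambda$. Approximating indicators by such $\psi$ completes the proof, and the case $p_2=0$ follows by continuity. ∎

Among the optimal allocations, choose $\mathbf p$ of least Euclidean norm. Suppose it is not constant, and label a largest entry $p_1$ and a smallest entry $p_2$. Averaging these two reduces the norm, so it must strictly increase outage. Proposition 1 then forces $p_1+p_2<P_0$. In particular $P<P_0$, which proves (i).

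For (ii), let $Y=\sum_{b\ge3}I(p_b\gamma_b)$ and $r=BR$. We have ${\rm Var}\,I(p\gamma)\ge cp^2$ on $[0,P_0]$, by continuity and because $I(p\gamma)/p\to\gamma$ in $L^2$ as $p\to0$. Hence
$${\rm Var}\,Y\ge c(BP^2-P_0^2)\ge c(K^2-P_0^2).$$
The summands of $Y$ lie in $[0,H]$. By the Berry–Esseen theorem, we can choose $K$ so that $Y$ falls in any interval of length $2H+1$ with probability at most $1/2-1/e$.

Let $\Psi(y)=\Pr(Y\ge y)$. Since $P_{\rm out}(\mathbf p)\le1/2$, we have $\Psi(r-2H)\ge1/2$, and so $\Psi(r+1)\ge1/e$. By Prékopa's theorem, $\Psi$ is log-concave. Thus $\sigma=-(\log\Psi)'$ is nondecreasing and lies in $[0,1]$ on $(-\infty,r]$, with derivatives taken from the left.

Define $\chi(z)=\Psi(r-\log z)$ for $z\ge1$. Its derivative is $(\chi(z)/z)\,\sigma(r-\log z)$, a product of two nonnegative nonincreasing functions. So $\chi$ is nondecreasing and concave. Moreover,
$$1-P_{\rm out}(\mathbf p)=\mathbb E\,\chi\big(e^{I(p_1\gamma_1)}e^{I(p_2\gamma_2)}\big).$$

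Vary $p_1$ with $p_1+p_2$ fixed. By (F2), the argument of $\chi$ is the product of an increasing and a decreasing positive concave function, and is therefore concave. The expectation is thus concave in $p_1$ and symmetric in $(p_1,p_2)$. Averaging the two powers does not increase outage, which is a contradiction. ∎

## Appendix E: Proof of Theorem 4(iii) and (iv)

Let $G_{\mathbf p}$ be the distribution function of $WS=\frac1{BP}\sum_bp_b\gamma_b$, and put $\delta=G_{\mathbf p}-G$. By (1) and (2),
$$P_{\rm out}(\mathbf p)-P_{\rm eq}(P)\ge\mathbb E\,\delta(T).\tag{5}$$
We first bound $\delta$ uniformly over allocations, and then show that $T$ is concentrated.

The first lemma belongs to the theory of gamma convolutions [7], [9]–[11]. We include a proof.

**Lemma 2.** *$\delta(t)\ge0$ for $t\le1$.*

*Proof:* Write $WS=\sum_ba_b\Gamma_b$, where the $\Gamma_b$ are independent gamma variables of shape $m$ and scale one, and $m\sum_ba_b=1$. It suffices to show that averaging a largest weight $a_1$ with a smaller weight $a_2$ does not increase $G_{\mathbf p}(t)$. A minimizer of least norm is then constant.

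Move weight from $a_1$ to $a_2$. By Laplace transforms (see also [11, Lemma 2]), the derivative of $G_{\mathbf p}(t)$ is $-m(a_1-a_2)\phi'(t)$. Here $\phi$ is the density of $WS+a_1E_1+a_2E_2$, with independent standard exponentials $E_1,E_2$.

Write this last variable as a sum of independent gamma variables with scales $\alpha_j$ and shapes $m_j$. Its mean is $\nu=1+a_1+a_2$. Let $\phi_j$ be the convolution of $\phi$ with the exponential density of mean $\alpha_j$. Laplace transforms give $\alpha_j\phi_j'=\phi-\phi_j$ and $t\phi=\sum_jm_j\alpha_j\phi_j$. Hence
$$(\nu-t)\phi=\sum_jm_j\alpha_j^2\phi_j',\qquad\phi+t\phi'=\sum_jm_j\alpha_j\phi_j'.$$

We have $\phi(0)=0$, and $\phi'>0$ just to the right of zero. At the first positive zero $t_*$ of $\phi'$, every $\phi_j'$ is nonnegative. The two identities then give $\nu-t_*\le\max_j\alpha_j$. Along the averaging path $\max_j\alpha_j\le a_1+a_2$, so $t_*\ge1$. Thus $\phi'\ge0$ on $(0,1]$. ∎

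**Lemma 3.** *There is an absolute constant $C_0\ge5$ such that, for each allocation, some $\kappa\ge0$ satisfies $|\delta|\le4\kappa$ and*
$$\delta(t)\ge\kappa\big[G(1)-G(t)-C_0\min\{1,N(t-1)^2\}\big],\qquad t>0.\tag{6}$$
*Moreover, $\delta/G$ is nonincreasing on $(0,1]$.*

*Proof:* All constants in this proof are absolute. The ratio of the density of $WS$ to $g$ is
$$\omega(t)=\mathbb E\big[W^{-N}e^{Nt(1-1/W)}\big].$$
It is convex in $t$. Also $\omega(1)\le1$, because $ye^{1-y}\le1$.

Put $x=\sqrt N(t-1)$, $v(x)=\omega(t)-1$ and $\xi=\sqrt N(S-1)$. The variable $\xi$ has mean zero, variance one and density at most one. For $N\ge2$ it satisfies $\mathbb E\xi_+=g(1)/\sqrt N\ge1/3$ and $\Pr(\xi<-1)\ge c$. Note that $\delta(t)=\mathbb E[v(\xi);\xi<x]$ and $\mathbb Ev(\xi)=0$.

Set $a=-v(0)\ge0$, $e=\delta(1)\ge0$ and $\kappa=a+e$. Convexity gives $v(x)\ge-a+v'(0)x$. Integrating this separately over $\xi>0$ and over $\xi<0$ gives $|v'(0)|\le3\kappa$. Thus
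$$v(x)\ge-a-3\kappa|x|.$$
The negative part of $v(\xi)$ therefore has mean at most $4\kappa$. Since $\mathbb Ev(\xi)=0$, it follows that $|\delta|\le4\kappa$. This already proves (6) for $|x|\ge1$.

For $0\le x\le1$,
$$\delta(t)\ge e-a\big(G(t)-G(1)\big)-3\kappa x^2\ge\kappa\big(G(1)-G(t)\big)-3\kappa x^2.$$

For $-1\le x\le0$, we first bound $v(-1)$. If $v(-1)>0$, convexity and $v(0)\le0$ give $v\ge v(-1)$ to the left of $-1$. Then $v(-1)\Pr(\xi<-1)\le4\kappa$. In either case $v(-1)\le C\kappa$. The chord bound now gives $v(x)\le-a+C\kappa|x|$ on $[-1,0]$, and so
$$\delta(t)\ge e+a\big(G(1)-G(t)\big)-C\kappa x^2\ge\kappa\big(G(1)-G(t)\big)-C\kappa x^2.$$
This proves (6).

Finally, $(\delta/G)'$ has the sign of $\omega-1-\delta/G$. Let $t\le1$. If $\omega(t)\le1$, this quantity is nonpositive by Lemma 2. If $\omega(t)>1$, convexity and $\omega(1)\le1$ give $\omega\ge\omega(t)$ on $(0,t]$. Then $\delta(t)/G(t)\ge\omega(t)-1$. ∎

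**Lemma 4.** *Suppose that $P\le K/\sqrt B$, $P_{\rm eq}(P)\le1/2$ and $B$ is sufficiently large. Then there is a number $t_0$ such that*
$$\Pr(|T-t_0|>s)\le\frac C{N^2s^2},\qquad0<s\le\tfrac12.$$

*Proof:* Let
$$L(t)=\frac1{BP}\sum_bI(tPu_b),\qquad f(t)=\frac1P\,\mathbb EI(tP\gamma_1),$$
so that $L(T)=R/P$. Since $\langle\mathbf u\rangle=1$ and $I'\le1$, the function $Q(t)=t-L(t)$ is nondecreasing.

The variable $Q(tS)$ is the average of the $B$ independent terms $t\gamma_b-I(tP\gamma_b)/P$, each of mean $t-f(t)$. By (F1), its variance is at most $CP^2/B\le C/N^2$ for $t\le2$.

We have $Q(t)\le Q(tS)$ on the event $S\ge1$, and $Q(t)\ge Q(tS)$ on the event $S\le1$. Both events are independent of $\mathbf u$ and have probability at least $1/3$. Chebyshev's inequality therefore gives
$$\Pr(|L(t)-f(t)|>s)\le C/(Ns)^2,\qquad0<t\le2.\tag{7}$$

For large $B$ the power $P$ is small, so $f'\ge1/2$ on $[0,2]$. If $R/P>f(3/2)$, then (7) would give $T>5/4$ with probability tending to one. By (1), $P_{\rm eq}(P)$ would then exceed $1/2$. Hence $f(t_0)=R/P$ for some $t_0\le3/2$. Applying (7) at $t_0+s$, and at $t_0-s$ when it is positive, completes the proof. ∎

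**Proof of (iii).** By part (ii) and Theorem 2, we may assume that $P<K/\sqrt B$ and $\varepsilon_N<P_{\rm eq}(P)\le1/2$. Put $\zeta=\sqrt N(T-t_0)$ and $x_0=\sqrt N(t_0-1)$. Lemma 4 gives $\Pr(|\zeta|>y)\le C/(Ny^2)$ for $0<y\le1$. Integrating, and using that the density of $\xi$ is at most one,
$$|P_{\rm eq}(P)-G(t_0)|\le\frac C{\sqrt N},\qquad\mathbb E\min\{1,\zeta^2\}\le\frac{C\log N}N.\tag{8}$$

The Edgeworth expansion of the gamma law gives $G(1)=\frac12+\frac{1+o(1)}{3\sqrt{2\pi N}}$. Hence
$$\Delta:=G(1)-P_{\rm eq}(P)\ge c/\sqrt N.$$
For large $N$, the density of $\xi$ is at least $1/5$ on $[-1,1]$. Let $\eta=1/(200C_0)$.

*Case $\Delta\le\eta$.* By (8), $|x_0|\le5(\Delta+C/\sqrt N)$. Therefore
$$\mathbb E\min\{1,N(T-1)^2\}\le100\Delta^2+\frac{C\log N}N.$$
Averaging (6) over $T$ gives
$$\mathbb E\delta(T)\ge\kappa\Big(\frac\Delta2-\frac{C\log N}N\Big),$$
which is nonnegative for large $B$.

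*Case $\Delta>\eta$.* By (8), $x_0\le-2\eta/3$ for large $B$. Let $t_1=1-\eta/(3\sqrt N)$. Then $\Pr(T>t_1)\le C/N$. Inequality (6) gives
$$\delta(t_1)\ge\kappa\Big(\frac\eta{15}-\frac{C_0\eta^2}9\Big)\ge\frac{\kappa\eta}{20}.$$
Since $\delta/G$ is nonincreasing, $\delta(t)\ge\kappa\eta G(t)/20$ for all $t\le t_1$. For $t>t_1$ we use $\delta\ge-4\kappa$. Thus
$$\mathbb E\delta(T)\ge\kappa\Big(\frac\eta{20}P_{\rm eq}(P)-\frac CN\Big).$$
This is nonnegative for large $B$, because $P_{\rm eq}(P)>\varepsilon_N\ge1/(3\sqrt{N\log N})$.

In both cases the required size of $B$ does not depend on $\mathbf p$, $P$ or $R$. Inequality (5) now proves (iii). ∎

**Proof of (iv).** Let $\Phi$ be the standard normal distribution function, and choose $z>0$ with $\Phi(z)<\varepsilon$. Put $t=1+z/\sqrt N$ and $R=Pt$. For fixed $B$ and a fixed ratio $\mathbf p/P$, (F1) gives $P_{\rm out}(\mathbf p)\to G_{\mathbf p}(t)$ as $P\to0$.

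As $B\to\infty$, this limit tends to $\Phi(z)$ for equal power on all blocks. For equal power on $\lfloor B/2\rfloor$ blocks, it tends to $\Phi(z/\sqrt2)<\Phi(z)$. Taking $B$ large and then $P$ small proves (iv). ∎
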